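# A short proof of the Basak–Dembo theorem on sums of Haar unitary and orthogonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Dembo proved that the eigenvalue distribution of a sum of $d$ independent Haar unitary or orthogonal matrices converges to the Brown measure of a sum of $d$ free Haar unitaries. We give a short elementary proof. It treats the unitary, orthogonal and mixed cases together and gives almost sure convergence. It takes no least singular value theorem, local law or concentration inequality as input. Instead we bound a fractional moment of every minor of the resolvent and sum these bounds by the Cauchy–Binet formula.

## 1. Introduction

For an $n\times n$ matrix $S$, let $\mu_S$ be the empirical distribution of its eigenvalues. For an element $a$ of a von Neumann algebra with a faithful normal tracial state $\tau$, the function $z\mapsto\tau(\log|z-a|)$ is locally integrable on $\mathbb C$. Its distributional Laplacian, divided by $2\pi$, is a probability measure $\mu_a$, the *Brown measure* of $a$ [Br].

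**Theorem 1.** Fix $d\ge1$ and $0\le d'\le d$. Let $S_n=W_1+\dots+W_d$, where the $W_i$ are independent, $d'$ of them Haar distributed on $U(n)$ and the others Haar distributed on $O(n)$. Then almost surely $\mu_{S_n}$ converges weakly to the Brown measure $\mu_d$ of $u_1+\dots+u_d$, where the $u_i$ are $*$-free Haar unitaries.

Matrices of different sizes may be coupled arbitrarily. With convergence in probability, this is the main theorem of Basak and Dembo [BD]. The measure $\mu_1$ is uniform on the unit circle. For $d\ge2$, Haagerup and Larsen [HL, Example 5.5] computed the density of $\mu_d$:
$$\frac{d^2(d-1)}{\pi(d^2-|z|^2)^2}\,\mathbf 1_{\{|z|\le\sqrt d\}}.$$
As in [BD], we quote this formula. Our convergence proof does not use it.

### Previous proofs

By Girko's method [Gi], the difficulty is to show that the small singular values of $z-S_n$ contribute little to $\frac1n\log|\det(z-S_n)|$. Basak and Dembo follow the proof of the single ring theorem by Guionnet, Krishnapur and Zeitouni [GKZ], and use two substantial ingredients.

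1. They bound Stieltjes transforms at distance $n^{-\kappa}$ from the real axis. This uses approximate Schwinger–Dyson equations, concentration of measure, and an induction on $d$ that tracks where the transforms blow up.
2. They invoke the least singular value theorems of Rudelson and Vershynin [RV], a paper of over forty pages in which the orthogonal case is the harder one.

Later work strengthened the first ingredient. Benaych-Georges [BG] and Bao, Erdős and Schnelli [BES] proved local single ring theorems. Ho and Zhong [HZ] removed the regularity assumption of [GKZ] in the unitary case. These proofs still combine resolvent estimates near the real axis with [RV], and I know of no earlier proof of Theorem 1 that avoids these two ingredients. The recent theorems for random regular digraphs [HH] and for GUE polynomials [CKMYZ] concern other models, and also use least singular value estimates (in [CKMYZ], for an auxiliary ensemble).

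### What is new

We replace both ingredients by one inequality, proved from scratch in Section 2. Call a random complex $n\times n$ matrix $S$ *invariant* if $gS$ has the same law as $S$ for every $g\in SO(n)$. The sum in Theorem 1 is invariant for every $d'$. Throughout, ${}^{\mathsf T}$ denotes transposition without conjugation.

**Proposition 2.** Let $S$ be invariant, and let $z\neq0$ be such that $z-S$ is almost surely invertible. Let $s=Se_1$ be the first column of $S$, and put
$$\delta=\frac{|z^2-s^{\mathsf T}s|}{2n\,(|z|+\|s\|)^2}\le1 .$$
Then for every $\eta>0$,
$$\mathbb E\left[\left(\delta^2\,\frac{\det(|z-S|^2+\eta^2)}{\det |z-S|^2}\right)^{1/8}\right]\le n^2\exp\!\Big(8n\,(\eta/|z|)^{1/8}\Big).$$

This compares the determinant directly with its regularization at a *fixed* $\eta$, and the latter is governed by moments. We obtain the following general statement.

**Theorem 3.** Let $S_n$ be invariant $n\times n$ matrices with $\|S_n\|\le C$ for a constant $C$. Suppose that almost surely $\frac1n\operatorname{Tr}P(S_n,S_n^*)\to\tau(P(a,a^*))$ for every noncommutative polynomial $P$. Then almost surely $\mu_{S_n}\to\mu_a$ weakly.

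Theorem 1 then follows from the classical asymptotic freeness of Haar matrices. A short proof of that fact, covering mixed families, is in the appendix.

Several ideas have precedents. Fractional moments of resolvent entries are the tool of Aizenman and Molchanov [AM] in localization theory. Rudelson and Vershynin [RV] use rotations in low-dimensional subspaces, and identified the obstruction that our factor $\delta$ measures. A law-preserving rotation is combined with a one-variable Cartan estimate in [CKMYZ], and changes of determinants under transpositions are used in [HH].

## 2. Proof of Proposition 2

Put $G=(z-S)^{-1}$, and for $g\in O(n)$ put
$$F(g)=\frac{|\det(zg-S)|}{|\det(z-S)|}.$$
We show that $F(g)$ is rarely large when $g-I$ has low rank, first for $\det g=1$ and then for $\det g=-1$. We then bound each minor of $G$ by such ratios. Brackets $\langle\cdot\rangle$ denote uniform averages, and $0^{-1/4}=\infty$.

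### Step 1. Rotations

If $p(\theta)=c_{-1}e^{-i\theta}+c_0+c_1e^{i\theta}$ has complex coefficients, then for every real $\varphi$,
$$\big\langle |p(\theta)|^{-1/4}\big\rangle_{\theta\in[0,2\pi]}\le4\,|p(\varphi)|^{-1/4}.\tag{1}$$
Indeed, we may assume $p(\varphi)\ne0$. Then $|p(\theta)|$ is a constant times a product of at most two factors $|e^{i\theta}-\zeta|$, with $\zeta\in\mathbb C$. For each factor,
$$\left\langle\left|\frac{e^{i\varphi}-\zeta}{e^{i\theta}-\zeta}\right|^{1/2}\right\rangle_\theta\le\left\langle\Big(1+\frac2{|e^{i\theta}-\zeta|}\Big)^{1/2}\right\rangle_\theta\le1+\sqrt2\,\big\langle|\sin\theta|^{-1/2}\big\rangle_\theta\le1+2\sqrt2<4 .$$
Here we used $|e^{i\theta}-\zeta|\ge|\sin(\theta-\arg\zeta)|$, and $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$. The Cauchy–Schwarz inequality gives (1).

**Lemma 4.** If $g\in SO(n)$ is deterministic and $\operatorname{rank}(g-I)\le2k+1$ for an integer $k\ge0$, then $\mathbb E\,F(g)^{1/4}\le4^k$.

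*Proof.* By the normal form of a special orthogonal matrix, $g$ rotates $m\le k$ mutually orthogonal planes and fixes their orthogonal complement. For $\theta\in(\mathbb R/2\pi\mathbb Z)^m$, let $t_\theta$ rotate these planes by the angles $\theta_1,\dots,\theta_m$. The $t_\theta$ form a subgroup of $SO(n)$ containing $g$. Put
$$M(S)=\max_\theta|\det(zt_\theta-S)|.$$

As a function of one angle $\theta_j$, the matrix $t_\theta$ has the form $A_0+e^{i\theta_j}A_1+e^{-i\theta_j}A_{-1}$, where $A_{\pm1}$ have rank one. The determinant is affine along rank-one directions. Hence $\det(zt_\theta-S)$ has the form $p(\theta_j)$ in each variable separately. Apply (1) in each variable in turn, taking for $\varphi$ the corresponding coordinate of a maximizer. This gives
$$\big\langle|\det(zt_\theta-S)|^{-1/4}\big\rangle_\theta\le4^m M(S)^{-1/4}.$$

Replacing $S$ by $t_\theta^{-1}S$ preserves both the law of $S$ and the value of $M(S)$, and it turns $\det(z-S)$ into $\det(zt_\theta-S)$. Therefore
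$$\mathbb E\,F(g)^{1/4}\le\mathbb E\,\frac{M(S)^{1/4}}{|\det(z-S)|^{1/4}}=\mathbb E\left\langle\frac{M(S)^{1/4}}{|\det(zt_\theta-S)|^{1/4}}\right\rangle_\theta\le4^m.\qquad\square$$

### Step 2. Reflections

The other component of $O(n)$ is handled by a deterministic inequality. Let $\mathcal X$ consist of the unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$ with $i<j$, so that $|\mathcal X|\le n^2$. For $x\in\mathcal X$, let $\rho_x=I-2xx^{\mathsf T}$ be the corresponding reflection.

**Lemma 5.** For every complex matrix $S$ and every $g\in O(n)$,
$$\delta\,|\det(zg-S)|\le\max_{x\in\mathcal X}|\det(zg\rho_x-S)|.$$

*Proof.* Replacing $S$ by $g^{-1}S$ does not change $\delta$, so we may take $g=I$. We may also assume that $z-S$ is invertible, since otherwise the left side is zero. Consider the quadratic form on $\mathbb C^n$
$$Q(y)=y^{\mathsf T}(2zG-I)y=y^{\mathsf T}(z+S)(z-S)^{-1}y .$$
For $x\in\mathcal X$, the rank-one determinant formula gives
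$$\frac{\det(z\rho_x-S)}{\det(z-S)}=1-2z\,x^{\mathsf T}Gx=-Q(x).$$
So we must show that $q:=\max_{x\in\mathcal X}|Q(x)|$ is at least $\delta$.

The symmetric matrix of $Q$ has diagonal entries $Q(e_i)$ and off-diagonal entries $Q\big(\frac{e_i+e_j}{\sqrt2}\big)-\frac12Q(e_i)-\frac12Q(e_j)$. All have modulus at most $2q$. Hence $|Q(y)|\le2nq\|y\|^2$ for every $y\in\mathbb C^n$. Now take $y=(z-S)e_1=ze_1-s$. Then $\|y\|\le|z|+\|s\|$ and
$$Q(y)=(ze_1-s)^{\mathsf T}(ze_1+s)=z^2-s^{\mathsf T}s .$$
Thus $q\ge\delta$. $\square$

Together the two lemmas give
$$\mathbb E\,(\delta F(g))^{1/4}\le n^2\,4^k\qquad\text{for all }g\in O(n)\text{ with }\operatorname{rank}(g-I)\le2k.\tag{2}$$
If $\det g=1$, this follows from Lemma 4 and $\delta\le1$. If $\det g=-1$, Lemma 5 gives $(\delta F(g))^{1/4}\le\sum_{x\in\mathcal X}F(g\rho_x)^{1/4}$. Lemma 4 applies to each term, since $g\rho_x\in SO(n)$ and $\operatorname{rank}(g\rho_x-I)\le2k+1$.

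### Step 3. Minors

Write $G_{B,A}$ for the submatrix of $G$ with rows in $B$ and columns in $A$. The empty determinant is $1$.

**Lemma 6.** If $A,B\subseteq\{1,\dots,n\}$ both have size $k$, then
$$\mathbb E\,\big(\delta\,|\det G_{B,A}|\big)^{1/4}\le n^2\,16^k\,|z|^{-k/4}.$$

*Proof.* Choose a permutation $\pi$ of $A\cup B$ with $\pi(A)=B$. For $\varepsilon\in\{\pm1\}^{A\cup B}$, let $g_\varepsilon$ be the signed permutation matrix whose $i$-th row is $\varepsilon_ie_{\pi(i)}^{\mathsf T}$ for $i\in A\cup B$, and $e_i^{\mathsf T}$ otherwise. There are at most $4^k$ such matrices, and each satisfies $\operatorname{rank}(g_\varepsilon-I)\le2k$.

The determinant is linear in each row. Hence the average $\big\langle\det(zg_\varepsilon-S)\prod_{i\in A}\varepsilon_i\big\rangle_\varepsilon$ is the determinant of the matrix whose $i$-th row is
$$ze_{\pi(i)}^{\mathsf T}\quad(i\in A),\qquad -e_i^{\mathsf T}S\quad(i\in B\setminus A),\qquad e_i^{\mathsf T}(z-S)\quad(i\notin A\cup B).$$
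Expanding along the rows in $A$ produces a factor $\pm z^k$ and deletes the columns in $B$. Outside those columns, the remaining rows agree with the rows of $z-S$. So the average equals
$$\pm z^k\det\big((z-S)_{A^c,B^c}\big)=\pm z^k\det(z-S)\,\det G_{B,A},$$
by Jacobi's formula for the minors of an inverse. It follows that $|z|^k|\det G_{B,A}|\le\max_\varepsilon F(g_\varepsilon)$. Multiply by $\delta$, take fourth roots, bound the maximum by the sum, and apply (2). $\square$

### Step 4. Summation

Expanding in principal minors and using the Cauchy–Binet formula,
$$D:=\frac{\det(|z-S|^2+\eta^2)}{\det|z-S|^2}=\det(I+\eta^2GG^*)=\sum_{k=0}^n\eta^{2k}\sum_{|A|=|B|=k}|\det G_{B,A}|^2 .$$
Put $r=4(\eta/|z|)^{1/8}$. Since $t\mapsto t^{1/8}$ is subadditive, Lemma 6 gives
$$\mathbb E\,(\delta^2D)^{1/8}\le n^2\sum_{k=0}^n\binom nk^2r^{2k}\le n^2(1+r)^{2n}\le n^2e^{2nr}.$$
This proves Proposition 2. $\square$

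## 3. Proofs of the theorems

*Proof of Theorem 3.* Define
$$L_n^\eta(z)=\frac1{2n}\log\det(|z-S_n|^2+\eta^2),\qquad L^\eta(z)=\frac12\,\tau\big(\log(|z-a|^2+\eta^2)\big),$$
and write $L_n$ and $L$ when $\eta=0$. Then $2\pi\mu_{S_n}=\Delta L_n$ and $2\pi\mu_a=\Delta L$ as distributions. Since $\mu_{S_n}$ and $\mu_a$ are probability measures, it suffices to prove that almost surely $L_n\to L$ in $L^1_{\rm loc}(\mathbb C)$. Fix a disc centred at $0$, and let $\langle\cdot\rangle$ now denote the average over $z$ in this disc. Fix also $\eta>0$.

*The regularized potentials converge.* Approximate $t\mapsto\log(t+\eta^2)$ uniformly by polynomials on a bounded interval of $[0,\infty)$. The moment hypothesis then shows that, almost surely, $L_n^\eta(z)\to L^\eta(z)$ for all $z$. These functions are uniformly bounded on the disc, so
$$\langle|L_n^\eta-L^\eta|\rangle\to0\quad\text{almost surely.}\tag{3}$$

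*The regularization costs little.* Let $\delta_n(z)$ and $D_n(z)$ be the quantities $\delta$ and $D$ for $S_n$, and put
$$Y_n(z)=n^{-2}\,e^{-8n(\eta/|z|)^{1/8}}\big(\delta_n(z)^2D_n(z)\big)^{1/8}.$$
Taking logarithms, for almost every $z$ we have
$$0\le L_n^\eta-L_n=\frac{\log D_n}{2n}=32\Big(\frac\eta{|z|}\Big)^{1/8}+\frac{4\log Y_n+8\log n+\log(1/\delta_n)}{n}.\tag{4}$$

Only countably many $z$, the atoms of $\mathbb E\mu_{S_n}$, are eigenvalues of $S_n$ with positive probability. Proposition 2 therefore gives $\mathbb E\langle Y_n\rangle\le1$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\langle Y_n\rangle\le n^2$ for all large $n$. For those $n$, Jensen's inequality gives $\langle\log Y_n\rangle\le2\log n$.

Next, factor $z^2-s^{\mathsf T}s=(z-\xi)(z+\xi)$. The average $\langle\log(1/|z-\xi|)\rangle$ is bounded above uniformly in $\xi\in\mathbb C$, and $\|s\|\le C$. Hence $\langle\log(1/\delta_n)\rangle\le\log n+O(1)$. Averaging (4), we obtain
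$$\limsup_{n\to\infty}\,\langle|L_n^\eta-L_n|\rangle\le32\,\eta^{1/8}\big\langle|z|^{-1/8}\big\rangle\quad\text{almost surely.}\tag{5}$$

*Conclusion.* By (3) and (5), almost surely
$$\limsup_{n\to\infty}\,\langle|L_n-L|\rangle\le32\,\eta^{1/8}\big\langle|z|^{-1/8}\big\rangle+\langle|L^\eta-L|\rangle .$$
Let $\eta\downarrow0$ along a sequence. Since $L^\eta\downarrow L$ and $L$ is locally integrable, the right side tends to $0$. Exhausting $\mathbb C$ by countably many discs completes the proof. $\square$

*Proof of Theorem 1.* For $g\in SO(n)$, the tuple $(gW_1,\dots,gW_d)$ has the same law as $(W_1,\dots,W_d)$. So $S_n$ is invariant, and clearly $\|S_n\|\le d$. By asymptotic freeness (Lemma 7 below), the $*$-moments of $S_n$ converge almost surely to those of $u_1+\dots+u_d$. Apply Theorem 3. $\square$

## 4. Remarks

**The least singular value.** Lemma 6 with $k=1$, together with $\|G\|\le\sum_{i,j}|G_{ij}|$ and Markov's inequality, gives
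$$\mathbb P\big(s_{\min}(z-S)\le t\delta\big)\le16\,n^4\,(t/|z|)^{1/4}\qquad(t>0)$$
under the hypotheses of Proposition 2. So a polynomial bound of the type proved in [RV] is a by-product of the argument. The factor $\delta$ cannot be dropped: a Haar matrix in $SO(n)$ with $n$ odd always has the eigenvalue $1$, so $G$ blows up as $z\to1$.

**The single ring theorem.** Let $T_n$ be deterministic, nonnegative, diagonal and uniformly bounded, with $\mu_{T_n}\to\Theta$ weakly. Let $W$ be Haar distributed on $U(n)$ or $O(n)$. By asymptotic freeness from deterministic matrices ([AGZ, Theorem 5.4.10], [CS]), $WT_n$ converges almost surely in $*$-moments to $uh$. Here $h\ge0$ has law $\Theta$ and $u$ is a Haar unitary $*$-free from $h$. Theorem 3 therefore gives $\mu_{WT_n}\to\mu_{uh}$ almost surely. This is the convergence statement of [GKZ], for both groups, with no regularity assumption. The unitary case, in probability, is in [HZ].

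## Appendix. Asymptotic freeness

The following fact is classical ([Vo], [AGZ, Theorem 5.4.10], [CS]). We include the standard integration-by-parts proof in a form that covers mixed families.

**Lemma 7.** Let $W_1,\dots,W_d$ be as in Theorem 1. For every nonempty reduced word $w$ in the $W_i^{\pm1}$ of length at most $\ell$, we have $\|\operatorname{Tr}w\|_{L^2}\le C_\ell$, with $C_\ell$ independent of $n$.

By Chebyshev's inequality and Borel–Cantelli, $\frac1n\operatorname{Tr}w\to0$ almost surely for every such word. This is exactly convergence in $*$-moments to $*$-free Haar unitaries.

*Proof.* We use induction on $\ell$, with $C_0=0$. Conjugating or inverting $w$ does not change $|\operatorname{Tr}w|$. So we may assume that $w$ begins with some $W_i$ and does not end with $W_i^{-1}$. Put $T=\operatorname{Tr}w$ and $X_{ab}=e_ae_b^{\mathsf T}-e_be_a^{\mathsf T}$. Let $\partial_{ab}$ be the derivative at $t=0$ under the substitution $W_i\mapsto e^{tX_{ab}}W_i$. This substitution preserves the joint law, so
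$$\sum_{a,b}\mathbb E\,\partial_{ab}\big(w_{ab}\overline T\big)=0.\tag{6}$$

By the product rule,
$$\partial_{ab}w=X_{ab}w+\sum\pm\,w'X_{ab}w''.$$
The sum has fewer than $\ell$ terms, and in each of them $w=w'w''$ with $w'$ and $w''$ nonempty and reduced. For unitary $U,V$ we have
$$\sum_{a,b}(UX_{ab}V)_{ab}=\operatorname{Tr}U\operatorname{Tr}V-\operatorname{Tr}(UV^{\mathsf T}),\qquad|\operatorname{Tr}(UV^{\mathsf T})|\le n .$$
Also, $\partial_{ab}T$ is a sum of at most $\ell$ terms $\pm(V_{ba}-V_{ab})$, with $V$ unitary and not depending on $a,b$. Hence $\sum_{a,b}|w_{ab}|\,|\partial_{ab}T|\le2\ell n$ by Cauchy–Schwarz.

Insert these facts into (6), use $|\operatorname{Tr}w''|\le n$, and divide by $n$. We obtain
$$\|T\|_{L^2}^2\le\sum\mathbb E\big(|\operatorname{Tr}w'|\,|T|\big)+\ell\,\mathbb E|T|+2\ell\le\ell\,(C_{\ell-1}+1)\,\|T\|_{L^2}+2\ell .$$
This bounds $\|T\|_{L^2}$ in terms of $\ell$ alone. $\square$
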